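\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title[]{A short proof of the absolute convergence of bounded Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short, self-contained proof that the abscissae of boundedness, of uniform convergence and of absolute convergence agree for every function in the Selberg class, and more generally for every Dirichlet series with multiplicative coefficients. Diophantine approximation plays no part: given $k$ primes, we estimate a single coefficient of the $k$-th power of the series.

\section{Introduction}

Let $s=\sigma+it$ and consider a Dirichlet series
\[
F(s)=\sum_{n=1}^\infty \frac{a(n)}{n^s}
\]
converging at some point, and hence absolutely in some right half-plane. Write $\sigma_a(F)$ and $\sigma_u(F)$ for its abscissae of {\it absolute} and of {\it uniform convergence}. The abscissa of {\it boundedness} $\sigma_b(F)$ is the infimum of the real $\alpha$ such that $F(s)$ extends to a bounded holomorphic function on $\sigma>\alpha$. Since Dirichlet polynomials are bounded on right half-planes, the definitions give
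\begin{equation}
\label{easy}
\sigma_b(F)\leq\sigma_u(F)\leq\sigma_a(F).
\end{equation}
By a theorem of Bohr \cite{Bohr-unif} the first inequality is always an equality, while Bohnenblust-Hille \cite{BoHi} showed that the gap in the second can be as large as $1/2$.

\medskip
There is no gap if the coefficients are {\it multiplicative}, i.e. if $a(1)=1$ and $a(mn)=a(m)a(n)$ for coprime $m,n$. This covers the {\it Selberg class} $\mathcal S$ of $L$-functions. Indeed, two of its axioms require that the series converges absolutely for $\sigma>1$ and that $\log F(s)$ is a Dirichlet series supported on the prime powers, and the latter forces multiplicativity. The other axioms are not needed here.

\medskip
{\bf Theorem 1.} {\sl Every somewhere convergent Dirichlet series $F(s)$ with multiplicative coefficients, and in particular every $F\in\mathcal S$, satisfies}
\[
\sigma_b(F)=\sigma_u(F)=\sigma_a(F).
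\]

\medskip
Only our proof is new. For $F\in\mathcal S$ the statement is Theorem 1 of Kaczorowski-Perelli \cite{KaPe}. The general case was obtained by Brevig-Heap \cite{BrHe} and, as pointed out in \cite{KaPe}, goes back to Bohr \cite[Satz XI]{Bohr-Pot}. The proof in \cite{KaPe} first reduces to $\sigma>1/2$, by the functional equation and the description of the functions of degree $0$. It then splits the Euler product into three parts, approximates the main one by Dirichlet polynomials through a Mellin transform, and aligns the phases by Kronecker's theorem. The proof in \cite{BrHe} is brief, but it calls on three theorems. These are Bohr's equality $\sigma_b=\sigma_u$; the identity between the supremum of a Dirichlet series and that of its lift to the infinite polydisc, which again rests on Kronecker's theorem (see \cite{HLS}); and Bohr's inequality for power series on the disc of radius $1/3$ \cite{Bohr-power}.

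\medskip
We use none of these results. Our tools are the classical bound for a coefficient by the supremum, whose proof is included, and the binomial series. The idea is easiest to see at the primes. If $|F(s)|\leq M$ for $\sigma>0$, then all coefficients of $F(s)^k$ have modulus at most $M^k$. Looking at the coefficient of a product of $k$ distinct primes, we find that
\[
k^k\,|a(p_1)\cdots a(p_k)|\leq M^k.
\]
Hence {\it among any $k$ primes there is one with $|a(p)|\leq M/k$}. It follows that
\begin{equation}
\label{primes}
\sum_{p\leq x}|a(p)|\leq M\sum_{k\leq x}\frac1k\leq M(1+\log x),
\end{equation}
and so $\sum_p|a(p)|p^{-\sigma}$ converges for every $\sigma>0$. In the next section the same argument is applied to all powers of $p$ at once.

\medskip
{\bf Remark.} Estimating the coefficients of a power is an old device. Bohr used it to prove Kronecker's theorem itself; see \cite{Bohr-Kron} or \cite[\S23.9]{HaWr}. There the frequencies are fixed and the exponent tends to infinity, in order to show that the phases can be aligned. Here the exponent equals the number of primes, one coefficient suffices, and no phases are aligned. The price is the logarithm in \eqref{primes}, which is absent from Bohr's sharp inequality $\sum_p|a(p)|\leq M$ (see \cite{Bohr-Pot}) but has no effect on the abscissae.

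\section{Proof of Theorem 1}

By \eqref{easy} it is enough to prove that if $F(s)$ is holomorphic and bounded for $\sigma>\alpha$, then its Dirichlet series converges absolutely there. Replacing $a(n)$ by $a(n)n^{-\alpha}$, which is still multiplicative, we may take $\alpha=0$. So let $|F(s)|\leq M$ for $\sigma>0$, with $M\geq1$. We start with the standard analogue of Cauchy's inequality.

\medskip
{\bf Lemma.} {\sl Suppose that $G(s)=\sum_{n\geq1} c(n)n^{-s}$ converges absolutely at some $A>0$ and extends to a holomorphic function with $|G(s)|\leq K$ on $\sigma>0$. Then $|c(n)|\leq K$ for all $n$.}

\medskip
{\it Proof.} Termwise integration gives
\[
c(n)=\lim_{T\to\infty}\frac{1}{2iT}\int_{A-iT}^{A+iT}G(s)n^s\,ds.
\]
Move the segment to $\sigma=\delta$, where $0<\delta<A$. The integrals over the two horizontal sides are bounded independently of $T$, hence $|c(n)|\leq Kn^\delta$. Now let $\delta\to0$. \hfill\qedsymbol

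\medskip
For an integer $k\geq1$ let $a_k(n)$ be the coefficients of $F(s)^k$. Being the $k$-fold Dirichlet convolution of $a(n)$, the function $a_k(n)$ is multiplicative, and as formal power series in $p^{-s}$ the Euler factors satisfy
\[
F_p(s)=\sum_{m=0}^\infty\frac{a(p^m)}{p^{ms}},\qquad\quad F_p(s)^k=\sum_{m=0}^\infty\frac{a_k(p^m)}{p^{ms}}.
\]
The Lemma applied to $F(s)^k$ gives $|a_k(n)|\leq M^k$ for all $n$. Consequently, {\it every set of $k$ primes contains a prime $p$ such that}
\begin{equation}
\label{good}
|a_k(p^m)|\leq M\qquad\text{for all } m\geq1.
\end{equation}
Otherwise each of the $k$ primes would have a power at which $|a_k|>M$, and the product $n$ of these powers would have $|a_k(n)|>M^k$.

\medskip
Now fix $\sigma>0$. For a formal series $u=\sum_{m\geq0}c_mp^{-ms}$ put $\|u\|=\sum_{m\geq0}|c_m|p^{-m\sigma}$, so that $\|uv\|\leq\|u\|\,\|v\|$. By multiplicativity
\[
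\sum_{n=1}^\infty\frac{|a(n)|}{n^\sigma}=\prod_p\big(1+\|F_p-1\|\big),
\]
and each factor is finite because $|a(n)|\leq M$. Thus we have to show that $\sum_p\|F_p-1\|$ converges, and in doing so we may omit finitely many primes.

\medskip
Let $X$ be a positive integer with $X^\sigma\geq4M$, and let $p>X$ satisfy \eqref{good}. Then $u=F_p^k-1$ has no constant term, and
\[
\|u\|\leq\frac{M}{p^\sigma-1}\leq\frac{2M}{X^{\sigma}}\leq\frac12.
\]
Since $F_p$ has constant term $1$, it is given by the formal binomial series $(1+u)^{1/k}$. As $\big|\binom{1/k}{j}\big|\leq 1/k$ for $j\geq1$, we obtain
\begin{equation}
\label{root}
\|F_p-1\|=\Big\|\sum_{j=1}^\infty\binom{1/k}{j}u^j\Big\|\leq\frac1k\sum_{j=1}^\infty\|u\|^j\leq\frac{4M}{kX^\sigma}.
\end{equation}

\medskip
Hence among any $k$ primes larger than $X$ there is one satisfying \eqref{root}. Apply this to the $N\leq X$ primes in $(X,2X]$, discard the prime so found, apply it to the remaining $N-1$ primes, and so on. This gives
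\[
\sum_{X<p\leq2X}\|F_p-1\|\leq\frac{4M}{X^\sigma}\sum_{k=1}^N\frac1k\leq\frac{4M(1+\log X)}{X^\sigma}.
\]
The right hand side has a finite sum as $X$ runs over the powers of $2$. Therefore $\sum_p\|F_p-1\|$ converges, and the proof is complete. \hfill\qedsymbol

\end{document}
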